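\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Real elements and the commuting graph]{Real elements and the diameter of the commuting graph of a centreless finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Morgan and Parker that, in a finite group with trivial centre, each component of the commuting graph has diameter at most $10$. It uses neither the prime graph nor strongly embedded subgroups.
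\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group. Its \emph{commuting graph} $\Gamma(G)$ has vertex set $G\setminus Z(G)$, with an edge between each pair of distinct commuting elements. Iranmanesh and Jafarzadeh \cite{IJ} conjectured that connected commuting graphs have bounded diameter. Giudici and Parker \cite{GP} found $2$-groups for which this fails, but Morgan and Parker \cite{MP} showed that it holds when the centre is trivial. We give a short proof of their result.

\begin{theorem}[Morgan and Parker]\label{main}
If $G$ is a finite group and $Z(G)=1$, then each connected component of $\Gamma(G)$ has diameter at most $10$.
\end{theorem}

The bound $10$ first appeared in work of Segev and Seitz \cite{SS} on classical simple groups. Parker \cite{P} obtained the bound $8$ for soluble groups with trivial centre and connected commuting graph, and Beike et al.\ \cite{Beike} later weakened the hypothesis on the centre. The proof in \cite{MP} first controls the components without involutions. For this it uses Williams' work on prime graphs \cite{Wi} and a theorem of Chigira, Iiyori and Yamaki \cite{CIY}. It then studies the remaining components family by family, calling on the classification of groups with a strongly $p$-embedded subgroup and on {\sc Magma} calculations. None of these four ingredients is needed here.

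After reducing to almost simple groups, we use two arguments. Each shows directly that a vertex is either close to a fixed set or lies in a complete component.

The first applies to large groups, and gives $10=4+2+4$. These groups have a set $\R$ of elements, $3$-cycles or root elements, which are pairwise at distance at most $2$. If $x$ is at distance more than $4$ from $\R$, then Sylow's theorem removes all the troublesome primes from $|C_G(x)|$ at once. It follows in a few lines that the component of $x$ is complete.

The second applies to all other groups, and gives $10=3+4+3$. In these groups almost every element of prime order is real. An argument of Brauer and Fowler \cite{BF} puts any element that commutes with a non-trivial real element within distance $3$ of an involution, unless its component is complete. We then check that involutions in the same component are at distance at most $4$.

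The reduction follows \cite[Section 5]{MP}, and the use of long root elements comes from \cite{SS} and \cite{MP}. The methods of Lemmas~\ref{real} and \ref{count} are those of \cite{BF}. The saving comes from applying them to the small groups, and from the coprimality argument in Proposition~\ref{generic}. We still rely on the classification of finite simple groups and on the {\sc Atlas} \cite{ATLAS}. Like \cite{MP}, we quote \cite{BBHR} for the distances between involutions in nine sporadic groups.

Section~\ref{prelim} records textbook facts, Section~\ref{elem} contains the elementary arguments, and Section~\ref{red} gives the reduction. The almost simple groups occupy Sections~\ref{spor}--\ref{lie}, and Section~\ref{end} assembles the proof.

Throughout, $G\ne1$ is a finite group with $Z(G)=1$, so that $\Gamma=\Gamma(G)$ has vertex set $G^\#=G\setminus\{1\}$. For vertices $x,y$ we write $x\sim y$ if they commute, allowing $x=y$. Distance in $\Gamma$, to a vertex or to a set of vertices, is denoted by $\dd$. The set of involutions of $G$ is $\I$. An element is \emph{real} if it is conjugate to its inverse. If $A\ne1$ is a subgroup and $C_G(z)=A$ for all $z\in A^\#$, then $A^\#$ is a complete component of $\Gamma$. All our complete components arise in this way.

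\section{Preliminaries}\label{prelim}

We need one property of Frobenius complements; see \cite[V.8]{Hu} or \cite[Chapter 6]{Is}.

\begin{lemma}\label{frob}
Let the finite group $X$ act on a finite group $N\neq1$, with $C_N(c)=1$ for all $c\in X^\#$. If $|X|$ is even, then $X$ has a unique involution. If $|X|$ is odd, then its elements of prime order commute with one another.\qed
\end{lemma}

Now let $K$ be a simple group of Lie type in characteristic $r$, other than the Tits group ${}^2\mathrm F_4(2)'$. We regard $\mathrm{Sp}_4(2)'$, $\mathrm G_2(2)'$ and ${}^2\mathrm G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. Let $K^*$ be the group of inner-diagonal automorphisms of $K$. As usual, $\PSL^\eps_n$ means $\PSL_n$ if $\eps=1$ and $\PSU_n$ if $\eps=-1$. The next two lemmas collect standard facts from \cite{GLS}.

\begin{lemma}\label{cent}
Let $y\in\Aut(K)$ have prime order $p$.
\begin{enumerate}
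\item If $y\notin K^*$, then $r$ divides $|C_K(y)|$. If $y$ is a field automorphism, then $|C_K(y)|$ is also even.
\item If $y\in K$ and $p$ does not divide $r|K^*:K|$, then either $r$ divides $|C_K(y)|$ or $C_{K^*}(y)$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For field and graph-field automorphisms, $C_K(y)$ contains a group of Lie type over a subfield \cite[4.9.1]{GLS}. The same conclusion, with $C_K(y)$ containing a group of Lie type in characteristic $r$, holds for graph automorphisms with $p\ne r$ \cite[Sections 4.5, 4.7]{GLS}. If $p=r$, then $y$ normalizes a Sylow $r$-subgroup of $K$ and has a non-trivial fixed point on it.

(2) The connected centralizer of $y$ in the adjoint algebraic group is reductive. If it is not a torus, then $C_K(y)$ contains an element of order $r$. If it is a torus, then $C_{K^*}(y)$ is an extension of an abelian group by a $p$-group of order dividing $|K^*:K|$; see \cite[4.2.2]{GLS}. This $p$-group is trivial by hypothesis.
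\end{proof}

Call $K$ \emph{generic} if it is not isomorphic to a group $\PSL_2(q)$ or to a Suzuki or Ree group. In that case two opposite long root subgroups, of order $q$ say, generate a subgroup $S\cong\SL_2(q)$. Let $\R\subseteq K$ be the set of images of long root elements under $\Aut(K)$.

\begin{lemma}\label{roots}
Let $K$ be generic.
\begin{enumerate}
\item The set $\R$ is a union of at most two $K$-classes, and it meets the centre of each Sylow $r$-subgroup of $K$.
\item Two members of $\R$ generate an $r$-group or lie in an $\Aut(K)$-conjugate of $S$.
\item We have $C_K(S)\ne1$ unless $K\cong\PSL_3(4)$, in which case $C_{K^*}(S)\ne1$.
\item If an odd prime $p$ divides $|K^*:K|$ and $K\not\cong\PSL^\eps_3(q)$, then $p$ divides $|C_K(S)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For long root elements, (1) and (2) are in \cite[3.2.6--3.2.9, 3.3.1]{GLS}. These elements form one class, or two in symplectic groups of odd characteristic. They make up all of $\R$ except in $\mathrm{Sp}_4(2^m)$, $\mathrm F_4(2^m)$ and $\mathrm G_2(3^m)$, where $\R$ also contains the class of short root elements. In these groups every root subgroup is normalized by a Borel subgroup. So the Bruhat decomposition conjugates a long and a short root element simultaneously into root subgroups for two non-opposite roots, and these generate an $r$-group.

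Outside type $\mathrm A_2$, the roots orthogonal to the highest root give a non-trivial subgroup of $K$ commuting with $S$. In $\PSL_3^\eps(q)$, take $S$ to act on the first two coordinates, using an orthonormal basis if $\eps=-1$. Then $S$ commutes with the image $h$ of $\diag(\mu,\mu,\mu^{-2})$, where $\mu$ has order $q-\eps$. The order of $h$ is $(q-\eps)/(3,q-\eps)$, which for generic $K$ is $1$ only in $\PSL_3(4)$. There we use $\diag(1,1,\mu)$ instead. This proves (3).

In (4), $p$ divides $q-\eps$, and $K$ is $\mathrm E_6^\eps(q)$ or $\PSL_n^\eps(q)$ with $n\ge5$. So $S$ commutes with a second $\SL_2(q)$, whose order is divisible by $p$.
\end{proof}

\section{Real elements and involutions}\label{elem}

We begin with the Sylow argument that also underlies \cite[Lemma 3.3]{MP}.

\begin{lemma}\label{sylow}
Let $a\in G^\#$ and let $p$ be a prime dividing $|C_G(a)|$. Then $\dd(y,a^G)\le3$ for every $y\in G$ of order $p$.
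\end{lemma}

\begin{proof}
Take $w\in C_G(a)$ of order $p$. After conjugating $a$ and $w$, we may assume that $y$ and $w$ lie in one Sylow $p$-subgroup $P$. Then $y\sim z\sim w\sim a$ for $z\in Z(P)^\#$.
\end{proof}

\begin{lemma}\label{real}
Suppose that $x\in G^\#$ commutes with a real element $y\ne1$. Then either $\dd(x,\I)\le3$ or the component of $x$ is complete.
\end{lemma}

\begin{proof}
Assume that $\dd(x,\I)>3$. Then $A=C_G(y)$ has odd order. The elements which centralize or invert $y$ form a group of order $2|A|$, so some involution $t$ inverts $y$.

Let $z\ne1$ commute with $x$ and be inverted by $t$. Then $t$ normalizes $C_G(z)$. It fixes no $c\in C_G(z)^\#$, for otherwise $x\sim z\sim c\sim t$. Hence $t$ inverts $C_G(z)$, which is therefore abelian.

Taking $z=y$ shows that $A$ is abelian and inverted by $t$. As $x\in A$, we may now take any $z\in A^\#$. Then $C_G(z)$ is abelian and contains $y$, so it equals $A$. Thus $A^\#$ is a complete component containing $x$.
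\end{proof}

\begin{lemma}\label{count}
Let $K\le G$ have exactly one class of involutions, with centralizers in $K$ of order $c$. Let $\kappa$ be the number of real classes of $K$ whose centralizers in $K$ have odd order. If $|K|>2\kappa c^2$, then any two involutions of $K$ are at distance at most $4$.
\end{lemma}

\begin{proof}
Let $s,t\in K$ be involutions. Then $s$ inverts $st$ and normalizes $C_K(st)$. If this group has even order, it contains an odd number of involutions, and $s$ centralizes one of them. That involution also commutes with $t$, so $\dd(s,t)\le2$.

The elements inverting a real element $y$ form a coset of $C_K(y)$, so at most $|C_K(y)|$ pairs $(s,t)$ have product $y$. Hence at most $\kappa|K|$ ordered pairs have $\dd(s,t)>2$. Each of the $|K|/c$ involutions is therefore at distance more than $2$ from at most $\kappa c$ of them, which is less than half. So any two balls of radius $2$ about involutions of $K$ meet.
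\end{proof}

The following criterion will deal with all the small groups.

\begin{prop}\label{crit}
Let $G$ be almost simple with socle $K$, and assume the following.
\begin{itemize}
\item[(A)] If $K$ has only one class of involutions, then involutions of $K$ in the same component of $\Gamma$ are at distance at most $4$.
\item[(B)] Each $y\in G$ of odd prime order is real, or satisfies $\dd(y,\I)\le2$, or lies in a complete component.
\end{itemize}
Then every component of $\Gamma$ has diameter at most $10$. Furthermore, \textup{(B)} follows from
\begin{itemize}
\item[(B$'$)] $G/K$ is a $2$-group, and if $y\in K$ has odd prime order and is not real in $K$, then $|C_K(y)|$ is even or $C_K(y)=\langle y\rangle$.
\end{itemize}
\end{prop}

\begin{proof}
Two non-conjugate involutions generate a dihedral group with non-trivial centre, so they are at distance at most $2$. Hence, in a subgroup with at least two classes of involutions, any two involutions are at distance at most $4$. If $\I\not\subseteq K$, this applies to $G$. If $\I\subseteq K$, either it applies to $K$ or (A) does. So involutions in the same component are always at distance at most $4$.

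Let $x$ lie in a component which is not complete, and let $y\in\langle x\rangle$ have prime order. By (B), either $y$ is real or $\dd(y,\I)\le2$. In both cases $\dd(x,\I)\le3$, using Lemma~\ref{real} in the first. The diameter is thus at most $3+4+3$.

Under (B$'$), every $y$ of odd prime order lies in $K$. If $C_K(y)=\langle y\rangle$, then either $|C_G(y)|$ is even or $\langle y\rangle^\#$ is a complete component. This gives (B).
\end{proof}

\section{Reducing to almost simple groups}\label{red}

For completeness we include the reduction of \cite[Section 5]{MP}.

\begin{prop}\label{reduction}
If $G$ is not almost simple, then every component of $\Gamma$ has diameter at most $9$.
\end{prop}

\begin{proof}
Suppose first that $G$ has an abelian normal subgroup $N\ne1$. It suffices to show that $\dd(x,N^\#)\le4$ whenever $x$ is an end of a shortest path $x\sim x_1\sim x_2\sim x_3\sim\cdots$ of length at least $4$. Replacing $x_1,x_2,x_3$ by powers, we may assume that they have prime order.

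If $\dd(x,N^\#)>4$, then Lemma~\ref{frob} applies to the actions of $C_G(x_1)$ and $C_G(x_2)$ on $N$. If $|C_G(x_2)|$ is odd, then $x_1\sim x_3$. Otherwise the unique involution $t$ of $C_G(x_2)$ commutes with $x_1$ and $x_3$. It is then the unique involution of $C_G(x_1)$, so $x\sim t\sim x_3$. Both cases contradict $\dd(x,x_3)=3$.

If there is no such $N$, the socle of $G$ is a direct product $M=M_1\times M_2$ of two non-soluble groups. Each element of $M$ commutes with a non-trivial element of each factor, so elements of $M^\#$ are at distance at most $3$. By Thompson's theorem \cite[10.2.1]{Go}, a group with a fixed-point-free automorphism of prime order is nilpotent. So each element of prime order in $G$ commutes with an element of $M^\#$, and $\Gamma$ has diameter at most $2+3+2$.
\end{proof}

In the next three sections $G$ is almost simple with socle $K$, and we identify $G$ with a subgroup of $\Aut(K)$.

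\section{Groups with sporadic socle}\label{spor}

\begin{prop}\label{sporadic}
If $K$ is sporadic or the Tits group, then every component of $\Gamma$ has diameter at most $10$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{crit}. Here $|G:K|\le2$. By \cite{ATLAS}, the non-real elements $y$ of prime order with $C_K(y)\ne\langle y\rangle$ are the following.
\[
\begin{array}{c|l|l}
\text{order of }y&K&|C_K(y)|,\ \text{respectively}\\ \hline
7&\mathrm M_{23},\ \mathrm M_{24},\ \mathrm{McL},\ \mathrm J_4,\ \mathrm{He}&14,\ 42,\ 14,\ 840,\ 1176\text{ or }98\\
11&\mathrm{Co}_3,\ \mathrm{Fi}_{22},\ \mathrm{Ly}&22,\ 22,\ 66\\
23&\mathrm B,\ \mathrm M&46,\ 552\\
31,\ 47&\mathrm M&186,\ 94
\end{array}
\]
All these centralizers have even order, so (B$'$) holds. The groups with one class of involutions are $\mathrm M_{11}$, $\mathrm M_{22}$, $\mathrm M_{23}$, $\mathrm J_1$, $\mathrm J_3$, $\mathrm{McL}$, $\mathrm{O'N}$, $\mathrm{Ly}$ and $\mathrm{Th}$. In each of them the commuting graph on that class has diameter at most $4$ \cite[Theorem 1.1]{BBHR}, which gives (A).
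\end{proof}

\section{Groups with alternating socle}\label{alt}

The groups $\Alt(5)\cong\PSL_2(4)$ and $\Alt(6)\cong\PSL_2(9)$ are covered in the next section.

\begin{prop}\label{alternating}
If $K=\Alt(n)$ with $n\ge7$, then every component of $\Gamma$ has diameter at most $10$.
\end{prop}

\begin{proof}
In $\Alt(7)$ the only non-real elements are the $7$-cycles, which are self-centralizing, so (B$'$) holds. Lemma~\ref{count} gives (A), since $c=24$, $\kappa=2$ (cycle types $3^2$ and $5$) and $2520>4\cdot24^2$.

Let $n\ge8$ and let $\R$ be the set of $3$-cycles. Two members of $\R$ are disjoint or move at most five points between them, so they are at distance at most $2$. Suppose that $\dd(x,\R)>4$. A $3$-cycle commutes with a copy of $\Alt(n-3)$, so by Lemma~\ref{sylow} every prime dividing $|C_G(x)|$ exceeds $n-3$. Hence $x$ is a cycle of prime length fixing at most two points. As $|C_G(x)|$ is odd, $C_G(x)=\langle x\rangle$, and the component of $x$ is complete. Any other component has diameter at most $4+2+4$.
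\end{proof}

\section{Groups with socle of Lie type}\label{lie}

We use the notation of Section~\ref{prelim}.

\begin{prop}\label{generic}
Let $K$ be generic, and assume that $K^*\le G$ if $K\cong\PSL_3(4)$. Then every component of $\Gamma$ has diameter at most $10$.
\end{prop}

\begin{proof}
By Lemma~\ref{roots}(2) and (3), any two members of $\R$ are at distance at most $2$. So it suffices to show that a vertex at distance more than $4$ from $\R$ has a complete component. Let $\pi$ be the set of primes dividing $2r\,|G:K|\,|K^*:K|$.

\medskip\noindent
\emph{Step 1. If $y\in G$ has prime order $p\in\pi$, then $\dd(y,\R)\le3$.}

Fix $a\in\R\cap S$. By Lemma~\ref{sylow} we may assume that $p$ does not divide $|C_G(a)|$. Then $p\ne r$. Also $p\ne2$, since $S$ has a central involution when $r$ is odd. Lemma~\ref{roots}(1) gives $|G:KC_G(a)|\le2$, so $p$ does not divide $|G:K|$. Thus $y\in K$ and $p$ divides $|K^*:K|$. By Lemma~\ref{roots}(4), $K\cong\PSL_3^\eps(q)$ and $p=3$ divides $q-\eps$. Our hypothesis now excludes $\PSL_3(4)$.

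Let $h\in C_K(S)$ be the diagonal element of order $(q-\eps)/3>1$ from the proof of Lemma~\ref{roots}. As $3$ does not divide $|C_G(a)|$, $9$ does not divide $q-\eps$. Hence the Sylow $3$-subgroups of $K$ have order $9$ and are abelian. So, after conjugation, $y$ commutes with the image $w$ of $\diag(1,\omega,\omega^2)$, where $\omega$ has order $3$. Then $y\sim w\sim h\sim a$.

\medskip\noindent
\emph{Step 2. If $\dd(x,\R)>4$, then the component of $x$ is complete.}

Put $A=C_G(x)$. By Step 1, $A$ is a $\pi'$-group, and in particular $A\le K$. Let $z\in A$ have prime order. By Lemma~\ref{roots}(1) every $r$-element of $K$ commutes with a member of $\R$, so $C_K(z)$ has no element of order $r$. Hence $C_{K^*}(z)$ is abelian by Lemma~\ref{cent}(2).

Taking $z$ in $\langle x\rangle$ shows that $A$ is abelian. For every $z\in A$ of prime order, $C_G(z)\cap K^*$ is now an abelian group containing $A$, and hence $x$. It therefore equals $A$, and $C_G(z)/A$ is a $\pi$-group.

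If $C_G(z)\ne A$, then $C_G(z)$ contains an element $f$ whose order is a prime in $\pi$. This element lies outside $A$, and so outside $K^*$. By Lemma~\ref{cent}(1) it commutes with an element $u\in K$ of order $r$. Then $x\sim z\sim f\sim u\sim b$ for some $b\in\R$, a contradiction. Thus $C_G(z)=A$ for all $z\in A$ of prime order, and hence for all $z\in A^\#$.
\end{proof}

The remaining groups satisfy the criterion of Section~\ref{elem}. For the standard properties of $\PSL_2(q)$, ${}^2\mathrm B_2(q)$ and ${}^2\mathrm G_2(q)$ used below, see \cite[II.8]{Hu}, \cite{Su} and \cite{Wa}. We treat $\PSL_2(5)$ as $\PSL_2(4)$, and write $\Phi$ for the standard group of field automorphisms of $K$.

\begin{prop}\label{small}
Suppose that $K$ is not generic, or that $K\cong\PSL_3(4)$ and $K^*\not\le G$. Then every component of $\Gamma$ has diameter at most $10$.
\end{prop}

\begin{proof}
We verify the hypotheses of Proposition~\ref{crit}.

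Let $K=\PSL_3(4)$. Then $G/K$ is a $2$-group, the elements of order $3$ or $5$ are real, and those of order $7$ are self-centralizing \cite{ATLAS}. So (B$'$) holds. The involutions of $K$ are the elations of the projective plane, and elations with the same centre or the same axis commute. Using a line through the centres of two given elations, we join them by a path of length at most $3$. So (A) holds.

From now on $K$ is $\PSL_2(q)$, ${}^2\mathrm B_2(q)$, ${}^2\mathrm G_2(q)$ or ${}^2\mathrm F_4(q)$.

\medskip\noindent
\emph{Condition \textup{(B)}.} Let $y\in G$ have odd prime order. If $y\notin K$, then $y$ is a field automorphism \cite[4.9.1]{GLS}, so it commutes with an involution by Lemma~\ref{cent}(1).

If $y\in K$ is semisimple, then $y$ is real. In $\PSL_2(q)$ it lies in the cyclic part of a dihedral subgroup. In the other groups, it lies in a maximal torus stable under the Steinberg endomorphism. The Weyl group of this torus contains $-1$, which has a representative in $K$ by the Lang--Steinberg theorem.

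It remains to consider $y$ in a Sylow $r$-subgroup $U$ of $K$, with $r$ odd. If $K={}^2\mathrm G_2(q)$, then $y$ lies in the abelian group $U'$. Some element of $(U')^\#$ commutes with an involution, so $\dd(y,\I)\le2$. If $K=\PSL_2(q)$, then $G$ is normal in $\Aut(K)$, which is transitive on the elements of order $r$ in $K$. So we may take $y$ to be $\xi\mapsto\xi+1$, and then $C_G(y)=U(G\cap\Phi)$. If $G\cap\Phi=1$, then $U^\#$ is a complete component. Otherwise $y$ commutes with a non-trivial element of $\Phi$. This centralizes $\PSL_2(r)$, so $\dd(y,\I)\le2$.

\medskip\noindent
\emph{Condition \textup{(A)}.} The group ${}^2\mathrm F_4(q)$ has two classes of involutions \cite[(18.2)]{AS}, so needs no attention. In the other groups, let $s,t\in K$ be involutions.

Suppose that $K$ is $\PSL_2(q)$ or ${}^2\mathrm B_2(q)$ with $q$ even. Each involution of $K$ is central in a Sylow $2$-subgroup $U$ of $K$, and $C_K(u)\le U$ for all $u\in U^\#$. If $G=K$, it follows that involutions in the same component commute. Otherwise $G$ contains some $f\in\Phi^\#$, and $f$ centralizes involutions in both the upper and the lower unitriangular Sylow $2$-subgroups. Now $K$ is $2$-transitive on its Sylow $2$-subgroups. So either $s\sim t$, or $s\sim s'\sim f^g\sim t'\sim t$ for some $g\in K$ and involutions $s',t'\in K$.

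Suppose that $K={}^2\mathrm G_2(q)$, so $q\ge27$. In Lemma~\ref{count} we have $c=q(q^2-1)$. The classes with centralizers of odd order are four unipotent classes and $q/3$ classes meeting the tori of order $q\pm\sqrt{3q}+1$ \cite{Wa}. The lemma applies because
\[
\frac{|K|}{c^2}=\frac{q(q^2-q+1)}{q^2-1}>q-1\ge2\Bigl(\frac q3+4\Bigr)\ge2\kappa .
\]

Suppose that $K=\PSL_2(q)$ with $q\equiv3\pmod4$. The elements of order $r$ are not real, so $\kappa$ counts the $(q-3)/4$ non-trivial classes meeting the split torus. As $c=q+1$ and $(q-3)(q+1)<q(q-1)$, Lemma~\ref{count} applies again.

Finally, suppose that $K=\PSL_2(q)$ with $q\equiv1\pmod4$, so $q\ge9$. Choose a coordinate on the projective line in which $s$ is $\xi\mapsto-\xi$. Colour the $q-1$ points moved by $s$ according to whether they are squares. Two points $\alpha\ne\beta$ of the same colour are interchanged by $\xi\mapsto\alpha\beta/\xi$, which lies in $C_K(s)$. Make a second such colouring for $t$. At least $q-3>4$ points are moved by both $s$ and $t$, so two of them, $\alpha$ and $\beta$, agree in both colourings. They are interchanged by some $s'\in C_K(s)$ and by some $t'\in C_K(t)$. The pointwise stabilizer of $\{\alpha,\beta\}$ in $K$ is cyclic of even order $(q-1)/2$, and its unique involution $u$ commutes with $s'$ and $t'$. Thus $s\sim s'\sim u\sim t'\sim t$.
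\end{proof}

\section{Proof of Theorem~\ref{main}}\label{end}

By Proposition~\ref{reduction} we may assume that $G$ is almost simple. By the classification of finite simple groups, its socle is a sporadic group, the Tits group, an alternating group of degree at least $7$, or a group of Lie type as in Section~\ref{prelim}. Proposition~\ref{sporadic} covers the first two cases and Proposition~\ref{alternating} the third. Propositions~\ref{generic} and \ref{small} cover the last.\qed

\begin{thebibliography}{99}

\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \emph{Nagoya Math. J.} 63 (1976), 1--91.

\bibitem{BBHR} C. Bates, D. Bundy, S. Hart and P. Rowley, Commuting involution graphs for sporadic simple groups, \emph{J. Algebra} 316 (2007), 849--868.

\bibitem{Beike} N. F. Beike, R. Carleton, D. G. Costanzo, C. Heath, M. L. Lewis, K. Lu and J. D. Pearce, Extending Morgan and Parker's results about commuting graphs, arXiv:2103.07355.

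\bibitem{BF} R. Brauer and K. A. Fowler, On groups of even order, \emph{Ann. of Math.} 62 (1955), 565--583.

\bibitem{CIY} N. Chigira, N. Iiyori and H. Yamaki, Non-abelian Sylow subgroups of finite groups of even order, \emph{Invent. Math.} 139 (2000), 525--539.

\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{GP} M. Giudici and C. Parker, There is no upper bound for the diameter of the commuting graph of a finite group, \emph{J. Combin. Theory Ser. A} 120 (2013), 1600--1603.

\bibitem{Go} D. Gorenstein, \emph{Finite groups}, Harper \& Row, 1968.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{IJ} A. Iranmanesh and A. Jafarzadeh, On the commuting graph associated with the symmetric and alternating groups, \emph{J. Algebra Appl.} 7 (2008), 129--146.

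\bibitem{Is} I. M. Isaacs, \emph{Finite group theory}, American Mathematical Society, 2008.

\bibitem{MP} G. L. Morgan and C. W. Parker, The diameter of the commuting graph of a finite group with trivial centre, \emph{J. Algebra} 393 (2013), 41--59; arXiv:1301.2341.

\bibitem{P} C. Parker, The commuting graph of a soluble group, \emph{Bull. Lond. Math. Soc.} 45 (2013), 839--848.

\bibitem{SS} Y. Segev and G. M. Seitz, Anisotropic groups of type $A_n$ and the commuting graph of finite simple groups, \emph{Pacific J. Math.} 202 (2002), 125--225.

\bibitem{Su} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} 75 (1962), 105--145.

\bibitem{Wa} H. N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\bibitem{Wi} J. S. Williams, Prime graph components of finite groups, \emph{J. Algebra} 69 (1981), 487--513.

\end{thebibliography}

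\end{document}
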